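\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[british]{babel}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\A{\mathcal{A}_k}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\GHZ{\mathit{GHZ}}
\newcommand\ket[1]{|#1\rangle}

\title{Large entangled states\\ and the unavoidability of GHZ and W}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three qubits can be genuinely entangled in exactly two ways, represented by the GHZ and W states, on which the ZW calculus is built. From four qubits onwards there are infinitely many classes. We show that the dichotomy returns at large scale.

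For every $k$ there is an $N$ such that every genuinely entangled pure state of at least $N$ parties, of any local dimensions, can be converted by local operations into the $k$-party GHZ state or the $k$-party W state. The conversion is exact, uses one copy, and succeeds with non-zero probability. Neither family can be omitted, and $N$ must grow at least exponentially with $k$.

In algebraic terms, every irreducible multiaffine polynomial in enough variables specialises, up to M\"obius changes of variable, to $1+x_1\cdots x_k$ or to $x_1+\dots+x_k$. The proof combines Ramsey's theorem with a dimension argument on varieties of post-measurement states.
\end{abstract}

\section*{Preface}

The ZW calculus of Hadzihasanovic \cite{Had17} presents every state of qubits as a network of two kinds of node, the \emph{spiders}
\[
\GHZ_k=\ket{0\ldots0}+\ket{1\ldots1},\qquad W_k=\ket{10\ldots0}+\dots+\ket{0\ldots01}.
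\]
This choice goes back to D\"ur, Vidal and Cirac \cite{DVC00}, who proved that $\GHZ_3$ and $W_3$ are the only genuinely entangled states of three qubits, up to stochastic local operations and classical communication (SLOCC). Coecke and Kissinger \cite{CK10} proposed to understand the entanglement of any number of parties through these two. The same hope motivates \cite[Section 4.3]{Had17}, and reappears as the eighth problem in the conclusion of that work.

Completeness of the calculus does not say whether the spiders have any special operational status when there are many parties. Four qubits already have a continuum of SLOCC classes, and the known classifications sort these into several families \cite{VDDV02,Bac17a}. We approach the question by asking what can be \emph{extracted} from an arbitrary state. Recall that a pure state is \emph{genuinely entangled} if it is not a product across any bipartition of the parties.

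\begin{main}
For each $k\ge2$ there is a number $N(k)$ with the following property. Let $\psi\in\bigotimes_{e\in E}\mathcal H_e$ be a genuinely entangled state, where $E$ is finite and the $\mathcal H_e$ are arbitrary Hilbert spaces. Let $H\subseteq E$ have at least $N(k)$ elements. Then there are a $k$-element set $S\subseteq H$ and bounded linear maps $A_e:\mathcal H_e\to\C^2$ for $e\in S$, and $A_e:\mathcal H_e\to\C$ for $e\notin S$, such that
\[
\Big(\bigotimes_{e\in E}A_e\Big)\psi\in\{\GHZ_k,\,W_k\}.
\]
\end{main}

So the parties outside $S$ measure, those in $S$ apply a local filter, and for a suitable outcome the result is a spider. This does not list the SLOCC classes. It shows that two families lie beneath all the large ones, and that these are the generators of the ZW calculus.

The case $k=2$ is the theorem of Popescu and Rohrlich \cite{PR92}, whose proof was completed by Gachechiladze and G\"uhne \cite{GG17}. The case $k=3$ follows from \cite{DVC00}, since suitable measurements preserve genuine entanglement \cite{Bac17b,ZDBS19}. Backens \cite{Bac17b} and Cai, Fu and Shao \cite{CFS20} obtain three-qubit entanglement with very restricted measurements. For general $k$, the closest result that we know concerns graph states. Kwon and Oum \cite[Theorem 3.1]{KO14} show that a large connected graph has a large complete vertex-minor, which amounts to extracting a GHZ state \cite{DW18}. The form of our statement, and the word \emph{minor}, are borrowed from this tradition. Its prototype is the theorem of Lov\'asz, Schrijver and Seymour that a large connected matroid has a large circuit or cocircuit; see \cite{LO01}. Classes of tensors of unbounded order that are closed under contraction have been studied, for other purposes, by Draisma and Kuttler \cite{DK14}.

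We write states as polynomials. The plan is to find a minor of the form $1+xg$, then a minor of the same form inside $g$, and so on; a long nested expression of this kind contains a GHZ state. The difficulty is that the measurements used inside $g$ may annihilate the first constant term. We show that they can be avoided, unless the state has a rigid serial structure, and this is where W states arise.

Apart from Ramsey's theorem and elementary algebraic geometry, the proof of the Main Theorem is self-contained.

\section{States, minors, cones}

\noindent\emph{In this section:}
\begin{itemize}
\item[$\triangleright$] We define minors of states, and read connectedness off a determinant. --- \emph{Section \ref{sec:poly}}
\item[$\triangleright$] Every large state has a large product minor. We analyse how such a minor becomes entangled when the measurements are varied. --- \emph{Section \ref{sec:prod}}
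\end{itemize}

\subsection{From protocols to polynomials}\label{sec:poly}

Until Section \ref{sec:main}, each party $e$ holds a 2-dimensional complex vector space $V_e$. We write $V_K=\bigotimes_{e\in K}V_e$ and $P_K=\prod_{e\in K}\mathbb P(V_e^*)$, and call the points of $\mathbb P(V_e^*)$ the \emph{effects} at $e$.

\begin{dfn}
A \emph{state} on a finite set $E$ is a non-zero vector $f\in V_E$, taken up to a scalar. Its \emph{size} is $|E|$. For $K\subseteq E$ and $a\in P_K$, let $f[a]\in V_{E\setminus K}$ be the contraction of $f$ with $a$. If it is non-zero, it is a \emph{minor} of $f$ on $E\setminus K$; otherwise $a$ \emph{annihilates} $f$.

Two states are \emph{isomorphic} if they differ by invertible local operators and a relabelling of parties. A \emph{minor-closed} class is one closed under minors and isomorphisms.
\end{dfn}

\begin{dfn}
A \emph{marking} is a choice of an effect $\infty_e$ at each party. The other effects are called \emph{finite}. An \emph{affine minor} of a marked state is a minor obtained with finite effects only.
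\end{dfn}

Given a marking, choose a basis $(1,x_e)$ of $V_e$ such that $\infty_e$ annihilates $1$. States become polynomials of degree at most one in each variable. Finite effects evaluate $x_e$ at a number, and $\infty_e$ is the derivative $\partial_e$. We write $\partial_K=\prod_{e\in K}\partial_e$. The variables may be translated and rescaled without changing the marking. Minors inherit the marking.

In these terms, $\GHZ_k$ is $1+x_1\cdots x_k$ and $W_k$ is $x_1+\dots+x_k$. We fix $k\ge2$ throughout, and let
\[
\A=\{\text{states with no minor isomorphic to $\GHZ_k$ or $W_k$}\}.
\]

A state is \emph{connected} if it is not a tensor product across a non-trivial bipartition. The factors of a multiaffine polynomial involve disjoint sets of variables. By unique factorisation, then, every state is uniquely a tensor product of connected states, its \emph{components}; we use the same word for their sets of parties. If $\{s\}$ is a component, exactly one effect at $s$ annihilates the state, and we call it the \emph{root} at $s$. Conversely, if an effect at $s$ annihilates the state, then $\{s\}$ is a component. A \emph{product state} is one whose components are all singletons.

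We call a class \emph{unbounded} if it has connected members of arbitrarily large size. Our goal is to prove that $\A$ is not unbounded.

\begin{itemize}
\item[] \textbf{Terminology.} \emph{General} means outside a proper Zariski closed subset; a general choice satisfies any finite list of non-empty open conditions. \emph{Large} means large in terms of the numbers and classes already fixed, uniformly in the state. We use Ramsey's theorem in the following form. If the tuples of bounded length in a large ordered set are given finitely many colours, there is a large subset on which the colour depends only on the order type.
\end{itemize}

For distinct $s,t\in E$, let $\Delta_{st}(f)$ be the determinant of the $2\times2$ matrix $f[a]$, as a function of $a\in P_{E\setminus\{s,t\}}$. It is a multihomogeneous form of degree 2 in each of the other parties, and its formation commutes with contraction. It is the commutator used by Shpilka and Volkovich \cite{SV10} to factor multiaffine polynomials; we reprove what we need.

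\begin{lem}\label{lem:conn}
Let $f$ be a state, and $s,t$ distinct parties.
\begin{enumerate}[label=(\alph*)]
\item $s$ and $t$ lie in the same component if and only if $\Delta_{st}(f)\neq0$.
\item If $s$ and $t$ lie in the same component of a minor of $f$, they do so in $f$. The converse holds for a general minor on any set containing them.
\item Let $\alpha,\beta$ be effects at $s,t$. If $f[\alpha]\ne0$, $f[\beta]\ne0$ and $f[\alpha,\beta]=0$, then $s$ and $t$ lie in the same component.
\end{enumerate}
\end{lem}
\begin{proof}
If $s,t$ lie in different components, all the matrices $f[a]$ have rank at most one. Otherwise, $\Delta_{st}(f)$ is $\Delta_{st}$ of their component times the square of the remaining factor, so we may assume that $f$ is connected. Then $f$ is an irreducible polynomial involving every variable, and
$\Delta_{st}(f)=f\,\partial_s\partial_tf-\partial_sf\,\partial_tf$.
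If this vanished, $f$ would divide $\partial_sf$ or $\partial_tf$, which is impossible by degree. This proves (a), and (b) follows. For (c), if $f=f'\otimes f''$ separates $s$ from $t$, then $f[\alpha,\beta]=f'[\alpha]\otimes f''[\beta]\neq0$.
\end{proof}

In particular, general minors of connected states are connected.

\subsection{Product states and their neighbours}\label{sec:prod}

\begin{lem}\label{lem:split}
If $z\in P_J$ annihilates a state $f$ on $E$, then for some $j\in J$ there is a minor of $f$ on $(E\setminus J)\cup\{j\}$ in which $\{j\}$ is a component with root $z_j$.
\end{lem}
\begin{proof}
Choose $a\in P_J$ with $f[a]\neq0$, and replace its coordinates with those of $z$, one at a time. Let $j$ be the coordinate whose replacement first gives zero. Contract $J\setminus\{j\}$ with the effects in use at that moment. The result is non-zero and is annihilated by $z_j$.
\end{proof}

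\begin{lem}\label{lem:product}
For each $n$ there is a number $\pi(n)$ such that every state of size at least $\pi(n)$ has a product minor of size $n$.
\end{lem}
\begin{proof}
Let $\pi(0)=0$ and $\pi(n+1)=\pi(n)+2^{\pi(n)}$. Given $f$ of size at least $\pi(n+1)$, split the parties into $R$ and $J$ with $|R|=\pi(n)$. The $2^{|R|}$ coordinates of $f[z]$, for $z\in P_J$, define hyperplane sections of the Segre variety $P_J$. This has dimension at least $2^{|R|}$, so they have a common zero. Lemma \ref{lem:split} gives a minor $v\otimes f'$, with $v$ on one party and $f'$ on $R$. Apply the inductive hypothesis to $f'$.
\end{proof}

We need more than a product minor: we need one that is a single measurement away from a connected state.

\begin{dfn}
A \emph{cone} is a connected state with a party, the \emph{apex}, and an effect at the apex, the \emph{collapse}, whose contraction is a product state. The other parties form the \emph{base}.
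\end{dfn}

If we mark the base by the roots of the product state, a cone takes the form $1+xg$, where $g$ involves every variable of the base. A general minor on the apex and part of the base is again a cone.

\begin{lem}\label{lem:activation}
For all $m\geq 2$ and $L$, the following holds whenever $Y_1,Y_2$ are large. Let $f$ be a state on a disjoint union $S\cup Y_1\cup Y_2$ with $|S|=2m^2$, and put $Y=Y_1\cup Y_2$. Suppose that $y\in P_Y$ and $f[y]$ is a product state, with roots $\alpha_s$. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item some minor of $f$ is a cone with apex $u\in Y$, collapse $y_u$, and a base of size $m$;
\item some minor of $f$ is a cone with a base $T\subseteq Y$ of size $m$, whose product state has roots $y_t$, $t\in T$;
\item there are $s\in S$ and $Y_i'\subseteq Y_i$ of size $L$ such that $\alpha_s$, together with the restriction of $y$ to $Y\setminus(Y_1'\cup Y_2')$, annihilates $f$.
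\end{enumerate}
\end{lem}
\begin{proof}
We may assume $L\ge m$. For $T\subseteq Y$, let $f^T$ be the contraction of $f$ with $y$ on $Y\setminus T$, which is non-zero, and let
\[
A(T)=\{s\in S : f^T[\alpha_s]\neq0\}.
\]
This set increases with $T$, and $A(\emptyset)=\emptyset$. Suppose that (a) and (b) fail.

First, $|A(T\cup\{u\})\setminus A(T)|<m$ for all $u\notin T$. Indeed, let $h$ be a general minor of $f^{T\cup\{u\}}$ on $\{u\}\cup(S\setminus A(T))$. Then $h[y_u]$ is non-zero and is annihilated by each $\alpha_s$, so it is a product state. For $s\in A(T\cup\{u\})\setminus A(T)$ we have $h[\alpha_s]\neq0$, so $s$ lies in the component of $u$ by Lemma \ref{lem:conn}(c). A general minor on $u$ and $m$ such parties would satisfy (a). It follows that $|A(T)|\le(m-1)|T|$.

Second, if $T$ is minimal subject to $s\in A(T)$, then $|T|<m$. Indeed, let $h$ be a general minor of $f^T$ on $\{s\}\cup T$. Then $h[\alpha_s]$ is non-zero, and by minimality it is annihilated by each $y_t$. Also $h[y_t]\neq0$, because $f[y]\ne0$. By Lemma \ref{lem:conn}(c), $h$ is a cone with apex $s$, and $|T|\ge m$ would give (b).

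By the product form of Ramsey's theorem, there are $Y_i'\subseteq Y_i$ of size $L$ such that, for $T\subseteq Y'=Y_1'\cup Y_2'$ with $|T|<m$, the set $A(T)$ depends only on $|T\cap Y_1|$ and $|T\cap Y_2|$. Let $T_0$ consist of $m$ elements of each $Y_i'$. By the second observation $A(Y')=A(T_0)$, and by the first this has fewer than $2m^2$ elements. Any $s\notin A(Y')$ gives (c).
\end{proof}

\section{Two sources of spiders}

\noindent\emph{In this section:}
\begin{itemize}
\item[$\triangleright$] Nested cones contain GHZ states. --- \emph{Section \ref{sec:horner}}
\item[$\triangleright$] We prove the theorem for serial states, by writing them as sums over paths. As a consequence, in $\A$, differentiation does not disconnect typical parties. --- \emph{Section \ref{sec:serial}}
\end{itemize}

\subsection{From cones to GHZ states}\label{sec:horner}

\begin{dfn}
An \emph{$n$-step} of a marked state is an affine minor of the form $c+(x_u-a)g'$, where $a,c\in\C$, $c\neq0$, and $g'$ is a polynomial in the other variables that involves at least $n$ of them.

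A marked state $g$ on a linearly ordered set is \emph{serial} if $\Delta_{st}(\partial_jg)=0$ whenever $s<j<t$. Minors of serial states are serial.

For a minor-closed class $\cC$, let $\cD(\cC)$ be the class of marked states $g$ such that $1+xg\in\cC$, where $x$ is a new variable.
\end{dfn}

The class $\cD(\cC)$ is closed under affine minors. Its members belong to $\cC$, because $g=\partial_x(1+xg)$. It need not be closed under all minors, since $\partial_e$ annihilates the constant term.

\begin{lem}\label{lem:horner}
Let $\cC\subseteq\A$ be minor-closed, and let $\cD$ be either $\cD(\cC)$ or the class of its serial members.
\begin{enumerate}[label=(\alph*)]
\item No member of $\cD$ is a product state with $k-1$ or more finite roots.
\item Suppose that, for each $n$, every large connected member of $\cD$ has an $n$-step. Then the number of variables involved in a member of $\cD$ is bounded.
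\end{enumerate}
\end{lem}
\begin{proof}
If $g$ violates (a), then $1+xg$ has a minor $1+x\prod_{i=1}^{k-1}(x_i-a_i)$, which is isomorphic to $\GHZ_k$.

For (b), note that $g\in\cD$ has fewer than $k-1$ non-constant components. Otherwise, keep one involved variable in each of $k-1$ of them and evaluate all other variables generally; the result contradicts (a). So if $g$ involves many variables, it has a large component. This is an affine minor of $g$, so it has an $n$-step $c+(x_u-a)g'$. The step belongs to $\cC$, hence $g'\in\cD$.

If there were no bound, we could repeat this $2k-1$ times, and then evaluate the last polynomial at a point where it is non-zero. Affine minors preserve the constants found earlier. After translating and rescaling variables, we would find in $\cC$ the state
\[
1+y_1\big(1+y_2(1+\dots+y_{2k-2}(1+y_{2k-1})\cdots)\big).
\]
Setting $y_2=y_4=\dots=y_{2k-2}=-1$ gives $1\pm y_1y_3\cdots y_{2k-1}$, a contradiction.
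\end{proof}

\subsection{Serial states and networks}\label{sec:serial}

A \emph{network} is an ordered set of vertices, preceded by a source $\sigma$ and followed by a sink $\omega$, with a weight $t(i,l)\in\C$ for each pair $i<l$. Its polynomial is the sum over paths
\[
\sum_{r\geq 0}\ \sum_{\sigma<j_1<\dots<j_r<\omega}t(\sigma,j_1)\,x_{j_1}\,t(j_1,j_2)\cdots x_{j_r}\,t(j_r,\omega),
\]
in which the term $r=0$ is $t(\sigma,\omega)$. Setting $x_j=0$ \emph{deletes} the vertex $j$. Replacing $x_j$ with $x_j+p$ \emph{shifts} it by $p$: this adds $p\,t(i,j)t(j,l)$ to $t(i,l)$ for all $i<j<l$, and changes nothing else. For $i<i'<l<l'$, we write
\[
D(i,i';l,l')=t(i,l)t(i',l')-t(i,l')t(i',l).
\]

\begin{prop}\label{prop:serial}
For each $n\geq1$, every large connected serial state has a minor isomorphic to $W_k$, or has an $n$-step.
\end{prop}
\begin{proof}
Let $f$ be such a state. After a general translation, $f$, all $\partial_jf$ and all $\Delta_{il}(f)$ are non-zero at the origin. Let $c_A$ be the coefficient of $\prod_{j\in A}x_j$. By Lemma \ref{lem:conn}(a), $\partial_jf$ is a product of a polynomial in the earlier variables and one in the later variables. Hence
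\[
c_{A\cup\{j\}\cup B}\,c_{\{j\}}=c_{A\cup\{j\}}\,c_{\{j\}\cup B}\qquad\text{whenever }A<j<B.
\]
By induction on the degree, $f$ is the polynomial of the network with
\[
t(\sigma,\omega)=c_\emptyset,\quad t(\sigma,j)=c_{\{j\}},\quad t(i,j)=c_{\{i,j\}}/c_{\{i\}},\quad t(j,\omega)=1.
\]
At the origin, $\Delta_{il}(f)=-t(\sigma,i)\,t(l,\omega)\,D(\sigma,i;l,\omega)$, so all $D(\sigma,i;l,\omega)$ are non-zero. By Ramsey's theorem, after deleting vertices, the weights between inner vertices are all zero or all non-zero. In the first case the polynomial has degree one and involves every variable, so it has a minor isomorphic to $W_k$. Assume the second case.

For inner vertices $j<r$ with $t(\sigma,j)t(j,r)\neq0$, the shift of $j$ that cancels $t(\sigma,r)$ is
\[
p_j(r)=-\frac{t(\sigma,r)}{t(\sigma,j)\,t(j,r)}.
\]
We shall use the following observation for each network that arises.

\smallskip
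\noindent$(*)$ \emph{Suppose that $p_j(r)$ has the same value for $n$ vertices $r$, at each of which $t(r,\omega)$ and $D(\sigma,j;r,\omega)$ are non-zero. Then there is an $n$-step.}

\smallskip
\noindent Indeed, shift $j$ by this value, and delete all inner vertices except $j$ and these $r$. The weights $t(\sigma,r)$ become zero, and $t(\sigma,\omega)$ becomes $-D(\sigma,j;r,\omega)/t(j,r)\neq0$. The polynomial is now $c+x_jg'$ with $c\ne0$, and $x_r$ has coefficient $t(\sigma,j)t(j,r)t(r,\omega)\neq0$ in $g'$.

Suppose that $(*)$ never applies. By shifts and deletions, we construct networks with vertices $\sigma<u<S<R<\omega$, where $R$ is large, such that:
\begin{enumerate}[label=(\roman*)]
\item $t(\sigma,u)$ and $t(\sigma,\omega)$ are non-zero, and for $s\in S$ we have $t(\sigma,s)=0$, $t(u,s)\neq0$ and $t(s,\omega)\neq0$;
\item $t(\sigma,r)$ and $t(r,\omega)$ are non-zero for $r\in R$, and so are $t(r,r')$, $D(\sigma,r;r',\omega)$ and $D(\sigma,u;r,r')$ for $r<r'$ in $R$.
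\end{enumerate}
Once $|S|=n$, deleting $R$ gives an $n$-step.

To start, let $u$ be the first inner vertex and $S=\emptyset$. By Ramsey's theorem there is a large $R$ on which $D(\sigma,u;r,r')$ is always zero or never zero. In the former case $p_u$ is constant on $R$, and $(*)$ applies. So (i) and (ii) hold.

Now let $|S|<n$, and let $j$ be the first vertex of $R$. Since $(*)$ does not apply, among the next $n(n+4)$ vertices there is a set $Q$ of $n+4$ on which $p_j$ is injective. Let $R_1$ consist of the vertices of $R$ after $Q$. For $s\in Q$, consider shifting $j$ by $p_j(s)$ and then deleting all of $R\setminus R_1$ except $s$. This makes $t(\sigma,s)$ zero, and turns $t(u,s)$ into $D(\sigma,u;j,s)/t(\sigma,j)\neq0$. The only other quantities in (i) and (ii) that can change are
\[
t(\sigma,\omega),\quad t(s',\omega)\ \ (s'\in S),\qquad t(\sigma,r),\quad D(\sigma,r;r',\omega),\quad D(\sigma,u;r,r')\ \ (r<r'\text{ in }R_1).
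\]
Each is an affine function of the shift. For the last one, this is because both rows change by multiples of the same row. Each is non-zero when the shift is zero, so each rules out at most one $s\in Q$.

The first two kinds rule out at most $n$ choices in total. Colour each pair $r<r'$ by the set of at most three choices that it rules out, pass to a large monochromatic subset of $R_1$, and delete its last vertex. At most $n+3$ choices are then ruled out, so some $s\in Q$ can be added to $S$. This step is needed only $n$ times, so $R$ stays large if $f$ is large.
\end{proof}

\begin{cor}\label{cor:serial}
The connected serial states in $\A$ have bounded size.
\end{cor}
\begin{proof}
By Proposition \ref{prop:serial}, the large ones have $n$-steps. So Lemma \ref{lem:horner}(b) bounds the number of variables involved in a serial member of $\cD(\A)$. But an $n$-step $c+(x_u-a)g'$ of a serial state in $\A$ gives such a member $g'$, involving at least $n$ variables.
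\end{proof}

Serial states turn out to be the only obstruction to differentiating freely.

\begin{lem}\label{lem:marking}
For each $n$, the following holds. Let $f\in\A$ be marked, and let $H_0$ be a large set of parties in one component. Then there is $H\subseteq H_0$ of size $n$ such that, for every $K\subseteq H$, the vector $\partial_Kf$ is non-zero and $H\setminus K$ lies in one of its components.
\end{lem}
\begin{proof}
Order $H_0$. By Ramsey's theorem there is a large $H_1\subseteq H_0$ such that, for $K\subseteq H_1$ with $|K|\le n$ and distinct $s,t\in H_1\setminus K$, the vanishing of $\Delta_{st}(\partial_Kf)$ depends only on the order type of $(K,s,t)$. If it never vanishes, any $n$ elements of $H_1$ will do.

Otherwise, let $b\ge1$ be the least size of $K$ for which it can vanish. Choose $K$ of size $b$ that cuts $H_1$ into $b+1$ large intervals. By homogeneity, $\Delta_{st}(\partial_Kf)=0$ for some $s,t\in H_1\setminus K$. Lying in the same component is transitive, so we can take $s<t$ in two adjacent intervals, separated by some $j\in K$. Let $I$ be the union of these two intervals and $\{j\}$, and let $K'=K\setminus\{j\}$.

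By the minimality of $b$, the set $I$ lies in one component of $\partial_{K'}f$. For any $s'<j'<t'$ in $I$, the triple $(K'\cup\{j'\},s',t')$ has the same order type as $(K,s,t)$, so $\Delta_{s't'}(\partial_{j'}\partial_{K'}f)=0$. A general minor of $\partial_{K'}f$ on $I$ is therefore connected, serial and large. This contradicts Corollary \ref{cor:serial}.
\end{proof}

\section{Unavoidable states}

\noindent\emph{In this section:}
\begin{itemize}
\item[$\triangleright$] We show that an unbounded minor-closed subclass of $\A$ must contain large cones. --- \emph{Section \ref{sec:cones}}
\item[$\triangleright$] By minimising the dimensions of varieties of minors, we reach a class in which marked effects can be traded for finite ones. There, cones can be nested. --- \emph{Section \ref{sec:infinity}}
\item[$\triangleright$] We prove the Main Theorem, and discuss its consequences and its limits. --- \emph{Section \ref{sec:main}}
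\end{itemize}

\subsection{The existence of cones}\label{sec:cones}

To obtain a cone from Lemma \ref{lem:activation}, we must exclude its third alternative. We shall do so by finding a set of parties on which no choice of effects annihilates the state.

\begin{lem}\label{lem:factors}
Let $\cC\subseteq\A$ be minor-closed, and suppose that it contains no cone with a base of size $m\ge2$. Then there is $B$ such that, for every connected $f\in\cC$ and all parties $t\neq u$, the form $\Delta_{tu}(f)$ has at most $B$ distinct irreducible factors.
\end{lem}
\begin{proof}
Suppose that there are many factors $\varphi_i$, and choose a party $h_i$ occurring in each. Since $\Delta_{tu}(f)$ has degree 2 in $h_i$, this party occurs in at most one other factor. A directed graph with out-degrees at most one is 3-colourable. So we can keep a third of the indices, in such a way that $h_i$ does not occur in $\varphi_l$ for $l\neq i$.

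Let $f'$ be a general minor on $t$, $u$ and the remaining $h_i$. It is connected, and each $\varphi_i$ specialises to a non-constant form in $h_i$ alone. Mark $h_i$ by a zero of this form, so that $\Delta_{tu}(\partial_{h_i}f')=0$.

Apply Lemma \ref{lem:marking} to the $h_i$ to obtain a set $H$ of size $2m$. For $h\in H$, the component of $\partial_hf'$ containing $H\setminus\{h\}$ misses $t$ or $u$. Without loss of generality, it misses $t$ for all $h$ in a set $H'$ of size $m$. Let $f''$ be a general minor of $f'$ on $\{t\}\cup H'$. It is connected, and $\{t\}$ is a component of each $\partial_hf''$, with a root $\alpha_h$.

For $h\neq h'$, the state $\partial_h\partial_{h'}f''$ is non-zero and is annihilated by both $\alpha_h$ and $\alpha_{h'}$. So all the roots are equal to some $\alpha$. Now $f''[\alpha]$ is non-zero, since $f''$ is connected, and it is annihilated by every $\partial_h$. It is therefore a product state, and $f''$ is a cone with base $H'$, a contradiction.
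\end{proof}

\begin{prop}\label{prop:cones}
An unbounded minor-closed class $\cC\subseteq\A$ contains cones with arbitrarily large bases.
\end{prop}
\begin{proof}
Suppose that it has no cone with a base of size $m\geq2$. Take $B$ from Lemma \ref{lem:factors}, and let $b=\pi(2m^2)$. Define $M_1=1$, $M_{l+1}=M_l+2BM_l+1$, and $M=M_b$.

Given a state $f$ and a list $h_1,\dots,h_M$ of distinct parties, put $T_i=\{h_1,\dots,h_i\}$. Let $L_i(f)\subseteq V_{T_i}$ be the span of the minors of $f$ on $T_i$. There are finitely many possible vectors $(\dim L_1(f),\dots,\dim L_M(f))$. Among those realised by arbitrarily large connected members of $\cC$, take the lexicographically least. Choose $r\ge M$ such that no connected member of size at least $r$ realises a smaller one. Fix a large connected $f\in\cC$, on a set $E$, with a list realising the least vector, and write $L_i=L_i(f)$.

\smallskip
\noindent(1) \emph{If $g$ is a connected minor of $f$ of size at least $r$ whose parties include $T_i$, then $L_i(g)=L_i$.}

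\smallskip
\noindent We have $L_l(g)\subseteq L_l$ for all $l\le i$. If one inclusion were strict, any extension of $h_1,\dots,h_i$ to a list in $g$ would realise a smaller vector.

\smallskip
\noindent(2) \emph{If $1\leq i\le M_{b-1}$, there is $j$ with $i<j\le i+2Bi+1$ such that $L_j[\eta,a]=L_i$ for general effects $\eta$ on $h_{i+1},\dots,h_{j-1}$ and for every effect $a$ at $h_j$.}

\smallskip
\noindent For $j>i$ and $u\in E\setminus T_M$, call $(j,u)$ \emph{bad} if, for some $t\in T_i$, the form $\Delta_{tu}(f)$ has an irreducible factor that involves $h_j$ and no party outside $\{h_{i+1},\dots,h_j\}$. Such a factor determines $j$, so each $u$ belongs to at most $Bi$ bad pairs. By averaging, there is $j$ in the stated range such that the set $U$ of those $u$ for which $(j,u)$ is not bad contains at least half of $E\setminus T_M$. In particular, $|U|\ge r$.

For $t\in T_i$ and $u\in U$, consider the proper closed set of pairs $(\eta,a)$ with $\Delta_{tu}(f[\eta,a])=0$. If it projected onto the space of all $\eta$, it would contain an irreducible hypersurface that also does so. The equation of this hypersurface would involve $h_j$ and divide $\Delta_{tu}(f)$, making $(j,u)$ bad. So, for general $\eta$ and every $a$, the vector $f[\eta,a]$ is non-zero and has a component containing $T_i\cup U$. The minors of this component on $T_i$ span $L_j[\eta,a]$, and (1) proves the claim.

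\smallskip
Starting from $j_1=1$, claim (2) gives $j_1<\dots<j_b\le M$. Let $H=\{h_{j_1},\dots,h_{j_b}\}$ and $T=T_{j_b}$, and fix a general $\eta\in P_{T\setminus H}$. For any $z\in P_H$, contracting $L_{j_b}$ with $\eta$ and $z$ in stages gives $L_{j_{b-1}},\dots,L_1$ in turn. Since $f$ is connected, $L_1=V_{h_1}$, and no effect annihilates this space. Together with (1), we obtain:

\smallskip
\noindent(3) \emph{If $g$ is a connected minor of $f$ of size at least $r$ whose parties include $T$, then $g[\eta,z]\neq0$ for all $z\in P_H$.}

\smallskip
Let $Y=E\setminus T$. Choose $y\in P_Y$ general, so that $f[\eta,y]\neq0$ and contracting $f$ with any part of $y$ leaves it connected. By Lemma \ref{lem:product}, there are $S\subseteq H$ of size $2m^2$ and $z\in P_{H\setminus S}$ such that $f[\eta,y,z]$ is a product state. Divide $Y$ into two halves, and apply Lemma \ref{lem:activation} to $f[\eta,z]$ with $L=r$.

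Alternatives (a) and (b) give a cone with a base of size $m$. In alternative (c), let $g$ be the contraction of $f$ with $y$ on $Y\setminus(Y_1'\cup Y_2')$. It is connected, has size at least $r$, and satisfies $g[\eta,z,\alpha_s]=0$. Extending $(z,\alpha_s)$ arbitrarily to $H$ contradicts (3).
\end{proof}

\subsection{The problem with infinity}\label{sec:infinity}

We now have a cone $1+xg$, and want a step inside $g$. Proposition \ref{prop:cones} does not provide one, since it may use the effects $\infty_e$, both to form the minor and as the collapse. We first restrict to a class where these effects look like any other.

\begin{dfn}
For a state $f$ and a non-empty set $S$ of its parties, let $X_S(f)\subseteq\mathbb P(V_S)$ be the Zariski closure of the set of minors of $f$ on $S$. Let $\delta_n(f)$ be the maximum of $\dim X_S(f)$ over all $S$ of size $n$, or $-1$ if there is no such $S$.

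An unbounded minor-closed class is \emph{stable} if, for each $n\geq1$, the function $\delta_n$ has the same value $d_n$ on all its large connected members.
\end{dfn}

The variety $X_S(f)$ is irreducible, being the closure of the image of a rational map from a product of lines. If $g$ is a minor of $f$ whose parties include $S$, then $X_S(g)\subseteq X_S(f)$. So $\delta_n$ does not increase when we take minors.

\begin{lem}\label{lem:stable}
Every unbounded minor-closed class has a stable subclass.
\end{lem}
\begin{proof}
Call the class $\cC_0$. Given $\cC_{n-1}$, let $d_n$ be the least value that $\delta_n$ takes on arbitrarily large connected members; it exists because $\delta_n<2^n$. Let $\cC_n=\{f\in\cC_{n-1}:\delta_n(f)\le d_n\}$. This class is unbounded and minor-closed, and $\delta_n=d_n$ on its large connected members.

Choose a connected $f_n\in\cC_n$ of size at least $n$, and let $\cC$ be the minor-closed class generated by all the $f_n$. It is unbounded, and for each $n$ its large members belong to $\cC_n$.
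\end{proof}

\begin{lem}\label{lem:avoid}
Let $\cC\subseteq\A$ be stable, and let $n\ge1$. Every large connected marked $g\in\cC$ has a connected minor $h$, on a set $T$ of size $n$, such that $\partial_Th\neq0$ and every minor of $h$ is an affine minor of $g$.
\end{lem}
\begin{proof}
Choose $N_1\ge n$ such that $\delta_l=d_l$, for all $l\le n$, on connected members of size at least $N_1$. Let $H$ be a large ordered set given by Lemma \ref{lem:marking}. By Ramsey's theorem, we may assume that, for disjoint $K,S\subseteq H$ with $S\ne\emptyset$ and $|K|+|S|\le n$, the dimension of $X_S(\partial_Kg)$ depends only on the order type of $(K,S)$.

We claim that this dimension is $d_l$, where $l=|S|$. Choose $H'\subseteq H$ of size $N_1$, and $K'\subseteq H\setminus H'$ with $n$ elements in each gap of $H'$, including the two outer gaps. A general minor $g'$ of $\partial_{K'}g$ on $H'$ is connected. So $\dim X_S(g')=d_l$ for some $S\subseteq H'$ of size $l$. Every order type in question is realised by this $S$ and some $K\subseteq K'$, and
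\[
X_S(g')\subseteq X_S(\partial_Kg)\subseteq X_S(g).
\]
The last variety has dimension at most $d_l$, which proves the claim.

Now take any $T\subseteq H$ of size $n$. By the claim and irreducibility,
\[
X_{T\setminus K}(\partial_Kg)=X_{T\setminus K}(g)\qquad\text{for all }K\subsetneq T.
\]
The affine minors of $g$ on $T\setminus K$ are dense in this variety, so by Chevalley's theorem they contain a dense open subset $U_K$. The rational map $a\mapsto\partial_K(g[a])$, defined on the effects $a$ at the parties outside $T$, is dominant onto the left-hand side.

Hence, for general $a$, the minor $h=g[a]$ is connected, has $\partial_Th\ne0$, and satisfies $\partial_Kh\in U_K$ for all $K\subsetneq T$. Any minor of $h$ is an affine minor of some $\partial_Kh$, and so of $g$.
\end{proof}

\begin{prop}\label{prop:steps}
Let $\cC\subseteq\A$ be stable. For each $n\geq1$, every large connected $g\in\cD(\cC)$ has an $n$-step.
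\end{prop}
\begin{proof}
Put $m=n+k$, $b=\pi(2m^2)$ and $L=kb$. Let $h$ be a large minor of $g$ given by Lemma \ref{lem:avoid}. All its minors are affine minors of $g$, so they belong to $\cD(\cC)$. By Lemma \ref{lem:horner}(a),
\begin{equation}\label{eq:roots}
\text{no minor of $h$ is a product state with $k-1$ or more finite roots.}\tag{$\dagger$}
\end{equation}
Order the parties of $h$, and choose general finite effects $y$ on all of them. For a set $I$ of parties, let $h_I$ be the contraction of $h$ with $y$ outside $I$. Then $h_I$ is connected and $\partial_Ih_I\neq0$.

Call a set $I$ of size $2L+b$ \emph{red} if $h_I$ is annihilated by some choice of effects on the middle $b$ elements of $I$. By Ramsey's theorem, there is a large set $H$ in which all such sets are red, or none is.

Suppose that all are red. Take $k-1$ consecutive blocks $B_1,\dots,B_{k-1}$ of $b$ elements of $H$, with at least $L$ further elements on either side, and let $I$ be their union. For each $i$, the set $I$ is contained in a red set whose middle is $B_i$. So some $z_i\in P_{B_i}$ annihilates $h_I$.

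Let $K\subseteq I$ be the set of parties at which the $z_i$ take the value $\infty$. Then $\partial_Kh_I$ is non-zero, and is annihilated by the finite part $z_i'\in P_{B_i\setminus K}$ of each $z_i$. Apply Lemma \ref{lem:split} to $z_1'$. It gives a minor $v\otimes h'$, where $v$ is on one party and has a finite root, and $h'$ is a state on the other blocks that is still annihilated by $z_2',\dots,z_{k-1}'$. Continuing in this way gives a product minor with $k-1$ finite roots, contradicting \eqref{eq:roots}.

So no subset of $H$ is red. Write $H=Y_1\cup B\cup Y_2$, with $Y_1<B<Y_2$, $|B|=b$, and $Y_1,Y_2$ large. By Lemma \ref{lem:product}, there are $S\subseteq B$ of size $2m^2$ and $z\in P_{B\setminus S}$ such that $h_B[z]$ is a product state. Apply Lemma \ref{lem:activation} to $h_H[z]$ and the effects $y$. Alternative (c) would make $Y_1'\cup B\cup Y_2'$ red, and alternative (b) contradicts \eqref{eq:roots}.

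Therefore some minor of $h$ is a cone with a \emph{finite} collapse $y_u$ and a base of size $m$. By \eqref{eq:roots}, at least $n$ of the roots of its product state are $\infty$. Take a general minor on $u$ and $n$ such parties. Its contraction with $y_u$ is a non-zero constant $c$, so it has the form $c+(x_u-y_u)g'$. It is connected, so $g'$ involves all $n$ variables. Being a minor of $h$, it is an affine minor of $g$.
\end{proof}

\subsection{The main theorem and its consequences}\label{sec:main}

\begin{thm}[Unavoidability of the spiders]\label{thm:qubits}
For each $k\geq2$ there is $N(k)$ such that every connected state of at least $N(k)$ qubits has a minor isomorphic to $\GHZ_k$ or to $W_k$.
\end{thm}
\begin{proof}
Otherwise $\A$ is unbounded, and by Lemma \ref{lem:stable} it has a stable subclass $\cC$. By Proposition \ref{prop:cones}, the members of $\cD(\cC)$ involve arbitrarily many variables. By Proposition \ref{prop:steps} and Lemma \ref{lem:horner}(b), they do not.
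\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first find bounded maps $F_e:\mathcal H_e\to\C^2$ such that $(\bigotimes_e F_e)\psi$ is connected. Fix a non-trivial bipartition $(I,J)$ of $E$. The state $\psi$ has Schmidt rank at least 2 across it, and product functionals span dense subspaces of the two duals. So there are product functionals $\alpha_0,\alpha_1$ on $I$ and $\beta_0,\beta_1$ on $J$ with $\det\big((\alpha_i\otimes\beta_j)\psi\big)_{i,j}\neq0$.

Take the two rows of $F_e$ to be the factors at $e$ of $\alpha_0,\alpha_1$, or of $\beta_0,\beta_1$. Then this determinant is a $2\times2$ subdeterminant of $(\bigotimes_e F_e)\psi$, regarded as a matrix across $(I,J)$. That subdeterminant is thus a non-zero polynomial function of the $F_e$. The product of these polynomials over all bipartitions is non-zero, so a suitable choice exists.

Now take a general minor on $H$ of the resulting state of qubits, and apply Theorem \ref{thm:qubits}. Composing the $F_e$ with the effects and the invertible operators so obtained gives the maps $A_e$.
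\end{proof}

Both families are needed, and they are the only two.

\begin{cor}
There are exactly two minimal unbounded minor-closed classes, one generated by the $\GHZ_k$ and one by the $W_k$. Every unbounded minor-closed class contains one of them.
\end{cor}
\begin{proof}
Up to isomorphism, the connected minors of size at least 2 of $1+x_1\cdots x_k$ are exactly the $\GHZ_l$ with $2\le l\le k$. Those of $x_1+\dots+x_k$ are exactly the $W_l$. By Theorem \ref{thm:qubits}, an unbounded minor-closed class contains infinitely many members of one family, hence all of them. Neither class contains the other, since $\GHZ_3$ and $W_3$ are not isomorphic \cite{DVC00}.
\end{proof}

The complex ZW calculus is universal and complete for qubits \cite[Section 5.2]{Had17}: every linear map is represented by a diagram, and diagrams representing the same map are provably equal. So Theorem \ref{thm:qubits} is also a statement about rewriting.

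\begin{cor}
Consider a ZW diagram with no inputs and at least $N(k)$ outputs. Suppose that it cannot be rewritten into two disconnected pieces, each carrying some of the outputs. Then its outputs can be composed individually with single-qubit effects and invertible single-qubit maps, so that the result rewrites to one $Z$ spider or one $W$ spider with $k$ legs.
\end{cor}

\begin{prop}
Any valid choice of $N(k)$ satisfies $N(k)\ge2^k-k-2$.
\end{prop}
\begin{proof}
The vectors isomorphic to $\GHZ_k$ or $W_k$ form a subset of $\C^{2^k}$ of dimension at most $2k+2$. For a fixed set of $k$ parties among $N$, each choice of effects on the others defines a linear surjection onto $\C^{2^k}$, and these choices have dimension $N-k$. So the states with such a minor have codimension at least $2^k-k-2-N$. When this is positive, a general state is connected and has no such minor.
\end{proof}

\begin{remark}
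The content of the theorem lies in its exactness. Every connected $f$ of size at least 2 has a zero at which no partial derivative vanishes, since $f$ is irreducible. Moving this zero to the origin, $f(\varepsilon x)/\varepsilon$ tends to a W state as $\varepsilon\to0$. So approximate conversion to W is always possible, although the probability of success may tend to zero with the error.
\end{remark}

\begin{remark}
For $k\ge4$, one cannot insist that a prescribed party take part in the spider. Consider $x_0+\sum_{1\le i<j\le n}x_ix_j$. Any connected minor of size at least 4 that contains $x_0$ is an affine minor. It has Schmidt rank 3 between $\{x_0,x_i\}$ and the other parties, whereas spiders have rank 2 across every bipartition.
\end{remark}

\section*{Conclusion}

The two generators of the ZW calculus were selected by a classification that holds for three qubits. We have characterised them in a way that applies to any number of parties: they are the only unavoidable forms of large genuine entanglement. Several questions remain.

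\begin{enumerate}
\item \emph{The growth of $N(k)$.} Our proof gives no explicit upper bound. The least valid $N(k)$ is computable, since for fixed $N$ and $k$ the statement of Theorem \ref{thm:qubits} is first-order over $\C$. Is a single exponential enough?

\item \emph{Excluding one spider.} It would be useful to describe the states that have no large GHZ minor, and those that have no large W minor. These two classes are the natural first layer of a compositional classification.

\item \emph{Higher connectivity.} Kwon and Oum \cite{KO14} determine the unavoidable vertex-minors of large prime graphs. The analogous problem is to find the unavoidable minors of states with Schmidt rank at least 3 across every bipartition that has two or more parties on each side.

\item \emph{Fermionic states.} Our minors use arbitrary effects. Under parity superselection most of these are forbidden, and the corresponding question for the pure fragment of the ZW calculus is open.
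\end{enumerate}

\end{document}
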